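# Odd length is unimodal in all Weyl groups of large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Count the inversions of a Weyl group element whose heights lie in a given residue class modulo $m$. We prove that this statistic has a unimodal distribution in every irreducible Weyl group of sufficiently large rank, for all moduli and residues at once. Hence two conjectures of Brenti and Carnevale and a conjecture of Chapelier-Laget and Fromentin hold with at most finitely many exceptions. We also prove that the Eulerian polynomial of every oriented graph with $N$ arcs and maximum degree at most $N^{1/200}$ is unimodal when $N$ is large.

## 1. Introduction

Let $\Phi$ be an irreducible reduced crystallographic root system with Weyl group $W$. For integers $m\ge1$ and $h$, put
$$L_{m,h}(w)=\#\{\alpha\in\Phi^+:\ \operatorname{ht}\alpha\equiv h \pmod m,\ w\alpha<0\},\qquad P_{\Phi,m,h}(q)=\sum_{w\in W}q^{L_{m,h}(w)}.$$
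In $S_n$ this statistic counts the inversions $(i,j)$ with $j-i\equiv h\pmod m$. The statistic $L_{2,1}$ is the *odd length* [KV, BC2].

**Previous work.** Brenti and Carnevale conjectured that for $S_n$ the polynomial $P_{\Phi,2,1}$ is unimodal when $n\ge5$, and that $P_{\Phi,m,1}$ is unimodal for all $m\ge3$ [BC1, Conjectures 6.2 and 6.3]. The first conjecture also appears in Brenti's problem list [B].

Chapelier-Laget and Fromentin [CF] computed the odd length distribution for $n\le18$ and found that unimodality fails exactly for $n=4$ and $n=12$. They expected infinitely many failures. They also found failures in other types, including $D_7$, $D_8$ and $D_9$. For $m\ge3$ they conjectured that $P_{\Phi,m,h}$ is always unimodal, except for $F_4$ with $m=3$, and checked this up to $A_{12}$, $B_{10}$ and $D_{10}$ [CF, §4].

**Theorem 1.** *There is an absolute constant $n_0$ such that $P_{\Phi,m,h}$ is unimodal for every irreducible $\Phi$ of rank at least $n_0$, every $m\ge1$ and every $h$.*

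A fixed root system gives only finitely many of these polynomials. So all three conjectures hold with at most finitely many exceptions, and the expectation of infinitely many failures is false. We have not computed $n_0$, and we do not determine the list of exceptions.

The method also applies with no algebraic structure. Call a set $\Psi$ of pairwise non-proportional linear forms on $\mathbb R^n$ a *system* if each form is $\pm x_u$ or $\pm x_u\pm x_v$. Let $N=|\Psi|$, and let $\Delta$ be the largest number of forms involving one variable. For $x$ uniform in $[-1,1]^n$, put
$$Z=\#\{\alpha\in\Psi:\alpha(x)<0\}.$$

**Theorem 2.** *There is an absolute constant $N_0$ such that $Z$ has a unimodal distribution for every system with $N\ge N_0$ and $\Delta\le N^{1/200}$. In particular, for every oriented graph on $[n]$ with $N\ge N_0$ arcs and maximum degree at most $N^{1/200}$, the polynomial*
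$$\sum_{\pi\in S_n}q^{\#\{u\to v\,:\ \pi(u)>\pi(v)\}}$$
*is unimodal.*

This is the Eulerian polynomial of the graph [FZ, CSS]. Directed cycles are allowed. Unimodality was known for special families, such as those arising from Hessenberg varieties [DPS] and rooted forests [GP]. Central limit theorems for related statistics appear in [MS].

**Method.** A saddle-point argument, in the tradition of Odlyzko and Richmond [OR], handles the central coefficients. The main difficulty lies in the tails, where we have no asymptotic formula.

Suppose $p(k)=\mathbb P(Z=k)$ first stops increasing at a point $k$ in the lower tail. A local-dependence estimate in the style of Stein's method shows that $p(k)/\mathbb P(Z\le k)$ is large. On the other hand, we construct commuting involutions which split off a factor $(1+q+\dots+q^{\ell-1})^r$ with a nonnegative cofactor. This forces the same ratio to be small. The involutions are related to the classical extraction of Bernoulli parts in local limit theory, but here all errors must be small relative to $\mathbb P(Z\le k)$, however small that is.

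## 2. General tools

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. We take $N$ sufficiently large and ignore null sets. We use Chernoff's bound: a sum of independent indicators with mean at least $\mu$ is at least $\mu/2$, except with probability at most $e^{-\mu/8}$.

Fix a system. Write
$$p(k)=\mathbb P(Z=k),\quad F(k)=\mathbb P(Z\le k),\quad \widetilde Z=Z-N/2,\quad \sigma^2=\operatorname{Var}Z,\quad \varphi(z)=\mathbb Ee^{z\widetilde Z}.$$
The map $x\mapsto-x$ shows that $p(k)=p(N-k)$.

The *first failure* is the least $k$ with $p(k)>0$ and $p(k+1)\le p(k)$. If $p$ is not unimodal, the first failure is at most $N/2-1$.

Put $\varepsilon_i=\operatorname{sgn}x_i$ and $X_i=|x_i|$. The *word* of $x$ lists the indices, with their signs, in increasing order of $X_i$. It is uniformly distributed and determines $Z$. It is independent of the $n+1$ *spacings* into which the $X_i$ cut $[0,1]$. These are distributed as $E_i/(E_0+\dots+E_n)$, where the $E_i$ are independent standard exponentials.

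Let $\delta_u$ be the sum of the coefficients of $x_u$ over all forms in $\Psi$.

**Lemma 3.** $\ c\,(N+\sum_u\delta_u^2)\le\sigma^2\le N\Delta$.

*Proof.* Each form shares a variable with fewer than $2\Delta$ forms, itself included. This gives the upper bound.

For the lower bound, use the orthogonal (Hoeffding) decomposition of $\widetilde Z=-\frac12\sum_\alpha\operatorname{sgn}\alpha(x)$. The component belonging to $x_u$ is $-\frac12(a_ux_u+b_u\operatorname{sgn}x_u)$, where $a_u$ and $b_u$ are the contributions to $\delta_u$ of the two-variable and one-variable forms. Its variance is at least $c(a_u^2+b_u^2)$.

If $\{u,v\}$ is the support of a form, the sum of the one or two terms with this support jumps across a diagonal. So it is not a function of $x_u$ plus a function of $x_v$, and its two-variable component is nonzero. There are finitely many possibilities for this component, so its variance is at least $c$. ∎

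### The centre

We use a bound of Féray, Méliot and Nikeghbali [FMN, Chapter 9]. If $N$ random variables bounded in absolute value by $A$ have a dependency graph of maximum degree $D$, then the cumulants of their sum satisfy
$$|\kappa_j|\le2^{j-1}j^{j-2}N(D+1)^{j-1}A^j.$$

For $\widetilde Z$ this gives $|\kappa_j|/j!\le e^jN(2\Delta)^{j-1}$. Hence $\Lambda=\log\varphi$ is even and analytic on $|z|\le1/(10\Delta)$, and $|\Lambda^{(4)}|\le CN\Delta^3$ there. Put
$$\theta=c_0\,\sigma/\sqrt{N\Delta^3}$$
with $c_0$ a sufficiently small absolute constant. Then $\theta\le1/(100\Delta)$, and
$$|\Lambda^{(4)}(z)|\le\frac{\sigma^2}{4\theta^2},\qquad|\Lambda''(z)-\sigma^2|\le\frac{\sigma^2}2\qquad(|z|\le2\theta).\tag{1}$$

**Lemma 4.** *Suppose that, as $N\to\infty$, we have $\theta\sigma\to\infty$ and*
$$|\varphi(\beta+it)|=o(\sigma^{-3})\,\varphi(\beta)\quad\text{uniformly for }0\le\beta\le\theta\le|t|\le\pi.\tag{2}$$
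*Then $p(k+1)>p(k)$ whenever $1\le N/2-k\le\theta\sigma^2/2$.*

*Proof.* Put $y=(N-1)/2-k\ge1/2$. By (1) there is $\beta\in[1/(3\sigma^2),\theta]$ with $\Lambda'(\beta)=y$. Let $\psi(t)=e^{-ity}\varphi(\beta+it)/\varphi(\beta)$. By symmetry,
$$p(k+1)-p(k)=\mathbb P(\widetilde Z=y-\tfrac12)-\mathbb P(\widetilde Z=y+\tfrac12).$$
By Fourier inversion, this is a positive multiple of
$$\int_{-\pi}^{\pi}\operatorname{Re}\Big(\psi(t)\sinh\frac{\beta+it}2\Big)\,dt.$$

For $|t|\le\theta$ we have $\log\psi(t)=-\int_0^t(t-u)\Lambda''(\beta+iu)\,du$. Thus
$$e^{-3\sigma^2t^2/4}\le|\psi(t)|\le e^{-\sigma^2t^2/4}.$$
The function $\operatorname{Im}\Lambda''$ vanishes on both coordinate axes, and its mixed second derivative is $\operatorname{Re}\Lambda^{(4)}$. So (1) gives $|\operatorname{Im}\log\psi(t)|\le\beta|t|^3\sigma^2/\theta^2$. On $|t|\le\theta$ the integrand is therefore
$$|\psi(t)|\Big(\sinh\tfrac\beta2\cos\tfrac t2+O\big((\theta+|t|)\,\beta|t|^3\sigma^2/\theta^2\big)\Big).$$
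The main term integrates to at least $c\beta/\sigma$. The error integrates to $O((\theta\sigma)^{-1})\,\beta/\sigma$. By (2), the range $|t|\ge\theta$ contributes $o(\sigma^{-3})=o(\beta/\sigma)$. ∎

### Two inequalities for the tail

**Lemma 5.** *At the first failure,* $\ p(k)\ge\dfrac{N/2-k}{N\Delta}F(k)$.

*Proof.* Let $\xi_\alpha=\mathbf 1[\alpha(x)<0]$. Let $Z_\alpha$ count the negative forms sharing no variable with $\alpha$. Then $Z_\alpha$ is independent of $\xi_\alpha$, and $Z-2\Delta<Z_\alpha\le Z$. Hence
$$0\le\mathbf 1[Z\le k]-\mathbf 1[Z_\alpha\le k-2\Delta]\le\mathbf 1[k-2\Delta<Z\le k].$$
Since $\mathbb E\xi_\alpha=1/2$, and $p(j)\le p(k)$ for $j\le k$,
$$(N/2-k)F(k)\le\sum_\alpha\mathbb E\big[(\tfrac12-\xi_\alpha)\mathbf 1[Z\le k]\big]\le\tfrac N2\,\mathbb P(k-2\Delta<Z\le k)\le N\Delta\,p(k).\qquad∎$$

Write $[\ell]_q=1+q+\dots+q^{\ell-1}$. Say that an event $\mathcal A$ *has the factor* $f(q)$ if $\mathbb E[q^Z\mathbf 1_{\mathcal A}]$ is $f(q)$ times a Laurent polynomial with nonnegative coefficients.

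**Lemma 6.** *There are absolute constants $r_0,C_0$ with the following property. Let $\ell\ge2$, $r\ge r_0$ and $s=\ell\sqrt r$. If $\mathcal A$ has the factor $[\ell]_q^r$, then for every $k$,*
$$\mathbb P(\mathcal A,Z=k+1)-\mathbb P(\mathcal A,Z=k)\ \ge\ \frac1s\,\mathbb P(\mathcal A,Z=k)-\frac{C_0}{s^2}\,\mathbb P(\mathcal A,Z\le k-s).$$

*Proof.* The inequality is preserved by shifts and by nonnegative linear combinations. It therefore suffices to prove it for the law $g$ of a sum of $r$ independent uniform variables on $\{0,\dots,\ell-1\}$. This law is log-concave. Let $\mu$ be its mean. Its standard deviation lies in $[s/4,s/\sqrt{12}]$, and the Berry–Esseen theorem applies with error $O(r^{-1/2})$, uniformly in $\ell$.

Let $j\le\mu-s$, and suppose $g(j+1)<(1+1/s)g(j)$. Log-concavity gives $g(i+\lceil s/2\rceil)\le e\,g(i)$ for all $i\ge j$. But for large $r$, the interval $[\mu-s,\mu-s/2]$ has mass below $0.05$, while its translate by $\lceil s/2\rceil$ has mass above $0.45$. This contradiction proves the inequality for $j\le\mu-s$.

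If $j>\mu-s$, then $\sum_{i\le j-s}g(i)\ge c$, again by Berry–Esseen. It remains to show that $g(j)\le C/s$ and $|g(j+1)-g(j)|\le C/s^2$. Both follow by Fourier inversion, since for $|t|\le\pi$,
$$|\widehat g(t)|=\Big|\frac{\sin(\ell t/2)}{\ell\sin(t/2)}\Big|^r\le(1+c\ell^2t^2)^{-r/2}\le(1+cs^2t^2/4)^{-2}.\qquad∎$$

### Switches

A *switch of step $b$* is a measure-preserving involution $\iota$ that changes $Z$ by $\pm b$ at every point it moves. It is *active* at these points. A finite family of switches is *compatible* if they commute and each preserves the function $Z\circ\iota-Z$ for every other member $\iota$.

**Lemma 7.** *Let $\mathcal A$ be invariant under a compatible family. Suppose that at each point of $\mathcal A$ there are distinct active switches of steps $b_1,\dots,b_r$. Then $\mathcal A$ has the factor $\prod_i(1+q^{b_i})$.*

*Proof.* Averaging over all products of the switches gives
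$$\mathbb E[q^Z\mathbf 1_{\mathcal A}]=\mathbb E\Big[q^Z\mathbf 1_{\mathcal A}\prod_\iota\frac{1+q^{Z\circ\iota-Z}}2\Big].$$
An active switch of step $b$ contributes a Laurent monomial times $(1+q^b)/2$. ∎

## 3. Reflecting in the nearest hyperplane

Join two indices if some form involves both. Distances between indices refer to this graph.

**Lemma 8.** *Let $B\ge1$, and let $R$ be a positive integer with $B^R\ge n^8$. Choose $M$ indices, called centres, at pairwise distance at least $2R+2$, each involved in some form. Then there are $M$ compatible switches of step $1$, changing only coordinates within distance $R$ of a centre, such that*
$$\mathbb P\big(\text{fewer than }M/(12B^2)\text{ are active}\mid Z\big)\le3n^{-6}+e^{-M/(48B^2)}.$$

*Proof.* Fix a centre $o$ and its ball of radius $R$. Put $\omega_v=B^{-\operatorname{dist}(o,v)}$ for indices within distance $R+1$, and use Euclidean geometry in the coordinates $z_v=x_v/\omega_v$. Among the forms involving an index of the ball, let $\alpha$ be the one whose hyperplane is nearest to $z$. Call $o$ *exceptional* if $\alpha$ also involves an index outside the ball.

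A hyperplane involving $o$ is at distance at most $2$ from $z$. So if $o$ is exceptional, then $|\alpha(x)|\le3B^{-R}$, and two of the $X_i$ differ by at most $3n^{-8}$. This last event has probability at most $3n^{-6}$ and is independent of $Z$.

Suppose $o$ is not exceptional. Write $z=z^0+\tau\nu$, where $z^0$ lies on the hyperplane of $\alpha$ and $\nu$ is its unit normal. Let $J$ be the set of $\tau'$ for which $z^0+\tau'\nu$ corresponds to a point of the cube and still has $\alpha$ as its nearest form.

Call an interval $(-a,b)$ *balanced* if $a,b>0$ and $a/b,\,b/a\le6B^2$. A finite intersection of balanced intervals is balanced. We claim that $J$ is balanced.

First consider another form $\alpha'$, with unit normal $\nu'$, and put $\kappa=\langle\nu,\nu'\rangle$. Weights of adjacent indices differ by a factor of at most $B$. If the supports of $\alpha$ and $\alpha'$ differ, one normal has a coordinate of size at least $(1+B^2)^{-1/2}$ outside the support of the other. If the supports agree, then $|\kappa|\le(B^2-1)/(B^2+1)$. In both cases $|\kappa|\le B/\sqrt{1+B^2}$. The condition $|\langle z^0,\nu'\rangle+\kappa\tau'|>|\tau'|$ thus defines an interval around $0$ with endpoint ratio
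$$\frac{1+|\kappa|}{1-|\kappa|}\le6B^2.$$
On this interval $\alpha'$ does not vanish.

Next consider the cube. If $\alpha=\pm x_u$, the constraint is symmetric in $\tau'$. Otherwise, after changing signs of coordinates, $\alpha=x_u-x_v$. As $\tau'$ leaves $0$, the coordinates $x_u,x_v$ move in opposite directions from a common point of $(-1,1)$, with speeds in the ratio $\omega_u^2:\omega_v^2$. So each of the conditions $\max(x_u,x_v)<1$ and $\min(x_u,x_v)>-1$ defines a balanced interval. This proves the claim.

Define the switch at $o$ by $\tau\mapsto-\tau$ when $o$ is not exceptional and $-\tau\in J$. Let it fix all other points. It is a measure-preserving involution, and when active it changes the sign of $\alpha$ and of no other form. It reads only coordinates within distance $R+1$ of $o$, so the $M$ switches are compatible.

Given a non-exceptional $\alpha$, the line through $z^0$, and the sign of $\tau$, the variable $\tau$ is uniform on one side of $J$. The switch is then active with probability at least $1/(6B^2)$.

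Now condition on the signs of all forms and on the coordinates outside the balls. The coordinates in different balls become independent, since no form meets two balls. By the previous paragraph, each centre is exceptional or has an active switch with conditional probability at least $1/(6B^2)$. Chernoff's bound and the estimate for exceptional centres finish the proof. ∎

### Proof of Theorem 2

Delete unused variables, so that $N/\Delta\le n\le2N$. Take $B=n^{1/4}$ and $R=32$. A greedy choice gives $M\ge n/(\Delta+1)^{65}$ centres. Then $r=\lfloor M/(12B^2)\rfloor\ge N^{1/10}$.

Let $\mathcal E$ be the event that at least $r$ switches are active. By Lemmas 7 and 8, it has the factor $(1+q)^r$, and $\mathbb P(\mathcal E^c\mid Z)\le4n^{-6}$.

Lemma 3 gives $\theta\ge c\Delta^{-3/2}$ and $\theta\sigma\to\infty$. In the range of (2),
$$\frac{|\varphi(\beta+it)|}{\varphi(\beta)}\le\Big|\frac{1+e^{\beta+it}}{1+e^\beta}\Big|^r+4n^{-6}\le e^{-cr\theta^2}+4n^{-6}=o(\sigma^{-3}).$$

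Suppose the first failure $k$ is at most $N/2-1$. Lemmas 4 and 5 give
$$p(k)\ge\frac{\theta\sigma^2}{2N\Delta}F(k)\ge c\Delta^{-5/2}F(k)\ge cN^{-1/80}F(k).$$
Lemma 6, applied to $\mathcal E$ with $s=2\sqrt r$, gives
$$0\ge p(k+1)-p(k)\ge\Big(\frac1s-8n^{-6}\Big)p(k)-\frac{C_0}{s^2}F(k).$$
Thus $p(k)\le2C_0F(k)/s\le C_0N^{-1/20}F(k)$, a contradiction.

For an oriented graph, take the forms $x_v-x_u$ over all arcs $u\to v$. ∎

## 4. Root systems: reductions and signs

We turn to Theorem 1. Only the classical types $A_{n-1},B_n,C_n,D_n$ matter. Their positive roots are:

- $x_j-x_i$ for $i<j$, in all types;
- $x_j+x_i$ for $i<j$, in types $B$, $C$ and $D$;
- $x_i$ in type $B$, and $2x_i$ in type $C$.

The height of a root is its value at $\rho$, where $\rho_i=i$ in types $A$ and $B$, $\rho_i=i-\frac12$ in type $C$, and $\rho_i=i-1$ in type $D$.

Let $\Psi$ consist of the positive roots of height congruent to $h$ modulo $m$, with $2x_i$ rescaled to $x_i$. The point $x$ lies in a uniformly random Weyl chamber, so $Z$ has the distribution of $L_{m,h}$.

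We first remove three cases, using standard facts from [H].

1. If $h\equiv0$, then $\Psi$ is the positive system of a root subsystem. The polynomial is a multiple of its Poincaré polynomial, a product of polynomials $[d]_q$, and so is unimodal. From now on $1\le h<m$.

2. Suppose all roots in $\Psi$ have the same height. No difference of two of them is a root, so they have pairwise nonpositive inner products and form a simple system of a subsystem. The polynomial is a multiple of the Eulerian polynomial of that subsystem. This is the $h$-polynomial of a simplicial polytope, hence unimodal [S].

3. Otherwise $h$ is less than half the largest height. The number of roots of height $h$ is the number of exponents that are at least $h$. By the symmetry of the exponents, $N\ge(n-1)/2$. So Theorem 2 applies if $\Delta\le N^{1/200}$.

Since $\Delta\le2n/m+4$, in the remaining case
$$n/m\ge cn^{1/200},\qquad\Delta\asymp n/m,\qquad N\asymp n\Delta.$$
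Counting roots gives
$$\delta_u=\frac{2u-n}m+O(1)\ \text{ in type }A,\qquad\delta_u=\frac{2u}m+O(1)\ \text{ otherwise}.\tag{3}$$
By Lemma 3, $\sigma^2\asymp N\Delta$. Therefore $\theta\asymp1/\Delta$ and $\theta\sigma\asymp\sqrt n$. Fix an absolute constant $c_1>0$ with $\theta\sigma^2/2\ge c_1N$. Put $\lambda=\lceil\ln n\rceil$.

### Conditioning on the signs

Fix $\varepsilon$ and put $y_i=\varepsilon_i\rho_i$. For $i<j$, the form $x_j-\varepsilon_i\varepsilon_jx_i$ equals $\varepsilon_j(X_j-X_i)$, and its value at $\rho$ is $|y_j-y_i|$. If this form belongs to $\Psi$, join $i$ and $j$ by an arc directed from the smaller $y$ to the larger. Call the resulting oriented graph $G_\varepsilon$.

All other roots have their signs fixed by $\varepsilon$. Hence $Z$ is a function of $\varepsilon$ plus the number of arcs $u\to v$ with $X_u>X_v$. We record two properties.

- **(G1)** Every arc $u\to v$ has $y_v-y_u>0$ and $y_v-y_u\equiv h\pmod m$.
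- **(G2)** If $i<j$, $j-i\equiv h\pmod m$ and $\varepsilon_i=\varepsilon_j$, then $i$ and $j$ are adjacent.

From now on, neighbours and out- and in-degrees $d^\pm(v)$ refer to $G_\varepsilon$. Let $A(\varepsilon)$ be the number of $i\le n-h$ with $\varepsilon_i=\varepsilon_{i+h}$.

**Lemma 9.** *There is an absolute constant $\gamma>0$ with the following property. If $A(\varepsilon)\ge n/4$ or $Z(x)\le(\frac12-c_1)N$, then at least $\gamma n$ vertices satisfy $|d^+(v)-d^-(v)|\ge\gamma\Delta$.*

*Proof.* We first show that $G_\varepsilon$ has at least $cN$ arcs. Sort the indices counted by $A=A(\varepsilon)$ into $2m$ classes by sign and residue. If $i\le i'$ lie in one class, then $i$ and $i'+h$ are adjacent by (G2). So there are at least $A^2/(4m)$ arcs, which suffices when $A\ge cn$.

Suppose that $Z(x)\le(\frac12-c_1)N$ and that there are fewer than $c_1N/2$ arcs. Then $|\mathbb E[\widetilde Z\mid\varepsilon]|\ge c_1N/2$. Also
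$$\mathbb E[\widetilde Z\mid\varepsilon]=-\tfrac14\sum_u\delta_u\varepsilon_u+O(n).$$
Summing $\varepsilon_i+\varepsilon_{i+h}$ shows that $|\sum_{i\ge j}\varepsilon_i|\le A+O(m)$ for every $j$. By (3) and partial summation, $|\sum_u\delta_u\varepsilon_u|\le3nA/m+O(n)$. Hence $A\ge cn$, and again there are at least $cN$ arcs.

By (G1), at most $n(c'n/m+1)$ arcs have $y_v-y_u\le c'n$. For a small constant $c'$, this is at most half of the arcs. Therefore
$$n\sum_v|d^+(v)-d^-(v)|\ \ge\ \sum_vy_v\big(d^-(v)-d^+(v)\big)=\sum_{u\to v}(y_v-y_u)\ \ge\ cn^2\Delta.$$
Each $|d^+(v)-d^-(v)|$ is at most $\Delta$, so the lemma follows. ∎

### Choosing an independent set

The graph on the $m$ possible residues of the $y_v$, with edges $\{y,y+h\}$, has no loops and maximum degree at most $2$. Fix a proper $3$-colouring of it. By (G1), this partitions the vertices of $G_\varepsilon$ into independent sets $I_1,I_2,I_3$.

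We reserve a set $U$ of indices for later use. If $m<\lambda^{10}$, let $U=\varnothing$.

If $m\ge\lambda^{10}$, put $B=2$, $R=12\lambda$ and $M=48\lambda^8$. Indices $i,j$ sharing a root of $\Psi$ satisfy $\rho_j\equiv\pm\rho_i\pm h\pmod m$. So a ball of radius $t$, in the graph of Section 3, meets at most $4t+2$ residue classes. We can therefore choose $M$ centres as in Lemma 8 greedily. Let $U$ be the set of indices within distance $R+1$ of a centre. Then $|U|=O(\lambda^9n/m)=o(n)$.

Enlarge the probability space by independent fair coins $\eta_1,\dots,\eta_n\in\{0,1\}$. All switches will fix the coins. Let $\ell$ be the largest power of two with $\ell\le\gamma\Delta/2$, and put
$$S_a=\{v\in I_a\setminus U:\ \eta_v=1,\ |d^+(v)-d^-(v)|\ge2\ell\}.$$
Call $(\varepsilon,\eta)$ *good* if $|S_a|\ge\gamma n/10$ for some $a$. In that case take the least such $a$ and write $S=S_a$. By Lemma 9 and Chernoff's inequality,
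$$\mathbb P(\text{not good}\mid x)\le e^{-cn}\quad\text{whenever }A(\varepsilon)\ge n/4\text{ or }Z(x)\le(\tfrac12-c_1)N.\tag{4}$$

Finally, since $\ell\asymp\Delta$, we can fix an absolute integer constant $r\ge r_0$ such that
$$s:=\ell\sqrt r\ \ge\ 2C_0\Delta/c_1.\tag{5}$$

## 5. Long switches

We produce the factor $[\ell]_q^r$ from the identity $[\ell]_q=(1+q)(1+q^2)\cdots(1+q^{\ell/2})$.

Condition on a good pair $(\varepsilon,\eta)$ and on the $X_u$ with $u\notin S$. Since $S$ is independent,
$$Z=\text{constant}+\sum_{v\in S}f_v(X_v).$$
Here $f_v$ is a step function on $[0,1]$, determined by the neighbours of $v$ and normalized to have minimum $0$. Its jumps are $\pm1$, and $|f_v(1)-f_v(0)|\ge2\ell$. So it takes every value $0,1,\dots,2\ell$, and it never exceeds $\Delta$.

Split $S$, by a fixed rule, into $r\log_2\ell$ groups, each of size at least $cn/\lambda$. Assign each step $b\in\{1,2,4,\dots,\ell/2\}$ to exactly $r$ groups.

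Let $v$ have step $b$. Consider the integers $0\le j<\lambda^3$ with $\lfloor j/b\rfloor$ even. There are at least $\lambda^3/2$ of them, and the pairs $\{j,j+b\}$ are disjoint subsets of $[0,2\ell]$.

For each such $j$, take the leftmost portions of the level sets $\{f_v=j\}$ and $\{f_v=j+b\}$ whose length is the smaller of the two total lengths. Exchange these portions by the increasing measure-preserving bijection. Doing this for all such $j$ defines a switch of step $b$ acting on $X_v$. These switches are compatible. Let $Y_v$ be the union of the portions taken from the lower levels $j$.

Let $\mathcal G$ be the event that $(\varepsilon,\eta)$ is good and every group contains an active switch. By Lemma 7, applied for each $(\varepsilon,\eta)$, the event $\mathcal G$ has the factor $[\ell]_q^r$.

**Lemma 10.** *Condition (2) holds. Moreover, for every $k\le(\frac12-c_1)N$,*
$$\mathbb P(\mathcal G^c,\ Z\le k-\lambda^4)\le n^{-9}F(k).$$

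*Proof.* For good $(\varepsilon,\eta)$, call the configuration *regular* if $|Y_v|\ge\lambda^3/(16n)$ for all $v\in S$. Regularity does not depend on the $X_v$ with $v\in S$.

Given the word and the coins, each level set of $f_v$ contains a specified spacing, and different levels contain different spacings. So $|Y_v|\sum_iE_i$ is at least a sum of $\lceil\lambda^3/2\rceil$ independent exponentials of mean $1/2$. That sum is at least $\lambda^3/8$ except with probability $e^{-c\lambda^3}$. Also $\sum_iE_i\le2n$ except with probability $e^{-cn}$. Thus
$$\mathbb P(\text{not regular}\mid\text{word},\eta)\le n^{-10}.\tag{6}$$

*The tail bound.* Condition on a good pair and on regular values of the $X_u$, $u\notin S$. Fix a group $\Gamma$. Let $\mathcal B$ be the event that $Z\le k-\lambda^4$ and no switch in $\Gamma$ is active.

For a $\lambda$-element set $T\subseteq\Gamma$, let $\mathcal B_T$ consist of the configurations obtained from $\mathcal B$ by replacing each $X_v$, $v\in T$, with an arbitrary point of $Y_v$. Then:

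- $Z\le k$ on $\mathcal B_T$, because $f_v<\lambda^3$ on $Y_v$;
- the events $\mathcal B_T$ are disjoint, because $T$ is the set of active switches in $\Gamma$;
- $\mathbb P(\mathcal B_T)\ge\mathbb P(\mathcal B)\prod_{v\in T}|Y_v|$, by Fubini's theorem.

Hence, conditionally,
$$\mathbb P(Z\le k)\ge\binom{|\Gamma|}{\lambda}\Big(\frac{\lambda^3}{16n}\Big)^\lambda\mathbb P(\mathcal B)\ge(c\lambda)^\lambda\,\mathbb P(\mathcal B)\ge n^{11}\,\mathbb P(\mathcal B).$$
Sum over the groups, remove the conditioning, and use (4) and (6).

*Condition (2).* Let $0\le\beta\le\theta\le|t|\le\pi$. Let $b$ be the largest available step with $b|t|\le\pi$. Since $\ell\theta\ge c$, we have $b|t|\ge c$.

Use the same conditioning as above. For $v$ of step $b$, pair the exchanged portions and use $0\le\beta f_v\le1$. This gives
$$|\mathbb Ee^{(\beta+it)f_v(X_v)}|\le(1-c|Y_v|)\,\mathbb Ee^{\beta f_v(X_v)}.$$
The product of these factors over one group is at most $e^{-c\lambda^2}$. So good regular configurations contribute at most $e^{-c\lambda^2}\varphi(\beta)$ to $|\varphi(\beta+it)|$.

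By (4) and (6), the remaining configurations with $A(\varepsilon)\ge n/4$ contribute at most $2n^{-10}\varphi(\beta)$.

Finally, $A(\varepsilon)$ is binomial with parameters $n-h$ and $1/2$, and $h=o(n)$. So $\mathbb P(A<n/4)\le e^{-n/10}$ by Hoeffding's inequality. Since $e^{\beta\widetilde Z}\le e^{\theta N/2}\le e^{n/200}$ and $\varphi(\beta)\ge1$, this event contributes at most $e^{-cn}\varphi(\beta)$. As $\sigma^3=O(n^{9/2})$, condition (2) follows. ∎

## 6. Short switches

Lemma 10 controls $\mathcal G^c$ only at levels at least $\lambda^4$ below $k$. A second family of switches bridges this gap.

**Lemma 11.** *There is a compatible family of switches of step $1$, each preserving $\mathcal G$, with the following property. If $\mathcal E$ is the event that at least $\lambda^8$ of them are active, then for every $k\le(\frac12-c_1)N$,*
$$\mathbb P(\mathcal E^c,\ Z\le k)\le n^{-5}F(k).$$

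If $m\ge\lambda^{10}$, use the switches of Lemma 8 at the centres chosen in Section 4. They change no coordinate that lies outside $U$ or shares a root with an index outside $U$. So they preserve goodness, the set $S$, and $f_v$ and $X_v$ for $v\in S$. Hence they preserve $\mathcal G$. Lemma 8 gives the required bound.

For the rest of this section assume $m<\lambda^{10}$. Fix $a\in\{1,2,3\}$ and write $I=I_a$. A *contact* of a word is a letter of $I$ immediately followed by one of its neighbours. Let $\Omega$ be the set of words with $Z\le k$, and put $K=48\lambda^8$.

**Lemma 12.** *At most $n^{-8}|\Omega|$ words in $\Omega$ have both of the following properties: there are at most $K$ contacts, and at least $\gamma n/10$ vertices of $I$ have degree at least $2\ell$.*

*Proof.* We use double counting. A *$t$-move* is specified by an ordered list of pairs $(v_1,u_1),\dots,(v_t,u_t)$, where the $v_i\in I$ are distinct, the $u_i$ are distinct, and $u_i$ is a neighbour of $v_i$. It removes the letters $v_i$ and reinserts each immediately before $u_i$, keeping all signs. It creates at most $2t$ contacts, namely the moved letters and their former predecessors.

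Put $D=\lfloor\gamma n/(1000K)\rfloor$. Call $v\in I$ *near* if one of the next $D$ letters is a neighbour of $v$. We split the words in the statement into two types.

**Type I: at least $\gamma n/20$ vertices are near.** Pair each near vertex with the first neighbour following it. Each letter is used by at most $D$ near vertices. Since $\gamma n/20\ge50KD$, these pairs give at least $(49KD)^K$ different $K$-moves. None changes $Z$.

From a resulting word, the list of moved letters can be recovered in at most $(3K)^K$ ways, since they are contacts. Each had at most $D+2K\le2D$ possible original positions. So there are at most $(6/49)^K|\Omega|$ words of Type I.

**Type II: all other words in the statement.** At least $\gamma n/20$ vertices of $I$ are not near. Choose a set $Q$ of at least $\gamma n/(20m)$ of them whose indices are congruent modulo $m$.

*Step 1: some index occurs in at least $n^{3/4}$ roots of $\Psi$ that are negative at $x$.*

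Put $g=m(\lceil2n/D\rceil+1)$. Discard the largest element of $Q$. From the rest take successive blocks $Q_0<\dots<Q_g$, each of size $\mu=\lfloor(|Q|-1)/(g+1)\rfloor$. Put $V_i=Q_i+(ih\bmod m)$, with the residue taken in $[0,m-1]$. For every choice of $v_i\in V_i$, we have $v_0<\dots<v_g\le n$ and $x_{v_{i+1}}-x_{v_i}\in\Psi$.

We claim that $x_{v_0}<\dots<x_{v_g}$ is impossible. Suppose it holds. Let $\pi(v)$ be $\varepsilon_v$ times the position of $v$ in the word, so that $\pi(v_i)$ increases with $i$. Let $0<i<g$ with $m\mid i$. Then $v_i\in Q$. By (G2), a neighbour of $v_i$ occurring later in the word is $v_{i+1}$ if $x_{v_i}>0$, and $v_{i-1}$ if $x_{v_i}<0$. As $v_i$ is not near,
$$\pi(v_{i+1})-\pi(v_{i-1})>D.$$
Since $m\ge2$, adding these inequalities gives $\pi(v_g)-\pi(v_0)>2n$. This is impossible, and the claim follows.

Choose the $v_i$ independently and uniformly. For some $i$, the root $x_{v_{i+1}}-x_{v_i}$ is negative with probability at least $1/g$. So some index occurs in at least $\mu/g\ge n/\lambda^{C}\ge n^{3/4}$ negative roots.

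*Step 2: delete a period.*

Choose a block of $m$ consecutive indices containing this index. Delete its letters from the word, and subtract $m$ from all larger indices. Then append $n-m+1,\dots,n$, in this order and with positive signs.

Heights of roots on the surviving indices change by multiples of $m$. So membership in $\Psi$, adjacency and membership in $I$ are preserved on those indices. No positive root involving an appended index is negative. The new word therefore has:

- $Z\le k-n^{3/4}$;
- at most $K+3m$ contacts;
- at least $\gamma n/20$ vertices of $I$ with degree at least $2\ell-m\ge\lceil\sqrt n\rceil$.

Let $\Omega^*$ be the set of all words with these three properties. The map just described is at most $n(2n)^m\le n^{2m+1}$ to one.

*Step 3: $\Omega^*$ is small.*

Put $t=8m+40$. Apply a $t$-move to a word in $\Omega^*$, taking each $v_i$ of degree at least $\lceil\sqrt n\rceil$ and each $u_i$ among the $\lceil\sqrt n\rceil$ neighbours closest to $v_i$ in the word. There are at least $(cn^{3/2})^t$ such moves. Each increases $Z$ by at most $t\lceil\sqrt n\rceil\le n^{3/4}$, so the result lies in $\Omega$.

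A resulting word arises in at most $((K+3m+2t)n)^t$ ways: choose the moved letters among its contacts, and then their old positions. Hence
$$|\Omega^*|\le(\lambda^{C}n^{-1/2})^t\,|\Omega|\le n^{-t/4}|\Omega|=n^{-2m-10}|\Omega|.$$
So there are at most $n^{-9}|\Omega|$ words of Type II. ∎

*Proof of Lemma 11 for $m<\lambda^{10}$.* If $(\varepsilon,\eta)$ is not good, all switches act trivially. Otherwise let $S=S_a$, and consider $v\in I_a$ with $\eta_v=0$.

For each neighbour $u$ of $v$, take the open interval centred at $X_u$ whose radius is half the distance from $X_u$ to the nearest of $0$, $1$ and the values at the other neighbours of $v$. These intervals are disjoint. If $X_v$ lies in one of them, reflect it in the centre of that interval.

This is a switch of step $1$. Since $I_a$ is independent and $v\notin S$, these switches are compatible and preserve $\mathcal G$.

Suppose $v$ is a contact in position $i$. Its switch exists and is active if
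$$\eta_v=0,\qquad E_i<E_{i-1},\qquad2E_i<E_{i+1}.$$
Given the word, this event has probability $1/8$. These events are independent for positions congruent modulo $3$. So if there are more than $K$ contacts, at least $\lambda^8$ of the events occur, except with probability $e^{-\lambda^8/4}$.

Combine this with Lemma 12, sum over the three values of $a$, and use (4). ∎

## 7. Proof of Theorem 1

It remains to treat the case isolated in Section 4. Suppose the first failure $k$ is at most $N/2-1$.

Lemma 10 verifies (2), so Lemma 4 gives $k\le(\frac12-c_1)N$. By Lemma 5 and (5),
$$p(k)\ge\frac{c_1}{\Delta}F(k)\ge\frac{2C_0}sF(k).\tag{7}$$

For an event $\mathcal A$, write
$$\nabla(\mathcal A)=\mathbb P(\mathcal A,Z=k+1)-\Big(1+\frac1s\Big)\mathbb P(\mathcal A,Z=k).$$
We partition the probability space into three events.

- The event $\mathcal G$ has the factor $[\ell]_q^r$. By Lemma 6, $\nabla(\mathcal G)\ge-C_0s^{-2}F(k)$.

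- The event $\mathcal G^c\cap\mathcal E$ is invariant under the switches of Lemma 11, so it has the factor $(1+q)^{\lambda^8}$. Apply Lemma 6 at the scale $2\lambda^4\le s$, and then Lemma 10:
$$\nabla(\mathcal G^c\cap\mathcal E)\ge-C_0\,\mathbb P(\mathcal G^c,Z\le k-\lambda^4)\ge-C_0n^{-9}F(k).$$

- By Lemma 11, $\nabla(\mathcal G^c\cap\mathcal E^c)\ge-2n^{-5}F(k)$.

Add these three bounds. Using (7) and $s=O(n)$, we obtain
$$p(k+1)-p(k)\ \ge\ \frac{p(k)}s-\Big(\frac{C_0}{s^2}+3n^{-5}\Big)F(k)\ \ge\ \Big(\frac{C_0}{s^2}-3n^{-5}\Big)F(k)\ >\ 0.$$
This contradicts the choice of $k$. All constants were independent of the type, of $m$ and of $h$, so Theorem 1 follows. ∎
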